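\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fc}{\mathfrak c}
\newcommand{\hz}{\hat z}
\newcommand{\hg}{\hat g}
\newcommand{\bs}{\backslash}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

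\begin{document}
\title{Coarse embeddings of non-uniform lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ and $\Lambda$ be lattices in simple Lie groups of the same real rank $r\ge2$, with $\Gamma$ non-uniform. We give a necessary and sufficient condition for every quasi-isometric embedding $\Gamma\to\Lambda$ to be at bounded distance from a virtual homomorphism. Nothing is assumed about Weyl chamber patterns. Under the same condition, the conclusion holds for every coarse embedding, and even for every Lipschitz map whose fibers grow at a small exponential rate. The condition holds, for example, whenever $\Lambda$ is a non-uniform lattice in a split classical group.
\end{abstract}
\maketitle

\section{Introduction}

Mostow and Margulis showed that isomorphisms and homomorphisms of higher rank lattices come from the ambient Lie groups. Gromov proposed replacing the algebraic hypotheses in such theorems by metric ones \cite{Gro}. For quasi-isometries this has been done. Symmetric spaces are treated in \cite{KL,EF}. Schwartz discovered, in rank one, that quasi-isometries of a non-uniform lattice can be forced to lie close to commensurations \cite{Sch}, and the higher rank case is due to Eskin, with a second proof by Dru\c tu \cite{Esk,Dru}. This paper concerns embeddings. We start by fixing the setting and the class of maps.

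\begin{remark}
Throughout, $G$ and $G'$ are connected simple Lie groups of the same real rank $r\ge2$, with symmetric spaces $X$ and $Y$, and $\Gamma<G$, $\Lambda<G'$ are lattices. We take the centers to be trivial; a finite center changes nothing. The lattices carry the metrics given by their orbits in $X$ and $Y$, which are quasi-isometric to word metrics \cite{LMR}.
\end{remark}

\begin{definition}\label{def}
A map $\varphi:\Gamma\to\Lambda$ is \emph{weakly regular} if there is $L\ge1$ such that
\begin{enumerate}
\item $d(\varphi(\gamma),\varphi(\gamma'))\le L\,d(\gamma,\gamma')+L$ for all $\gamma,\gamma'\in\Gamma$, and
\item every fiber of $\varphi$ meets every ball of radius $t$ in at most $Le^{\kappa t}$ points.
\end{enumerate}
Here $\kappa>0$ is a constant depending only on $X$, fixed in Lemma \ref{count}.
\end{definition}

Quasi-isometric embeddings, coarse embeddings, and the regular maps of \cite{BST} (Lipschitz maps with fibers of bounded cardinality) are all weakly regular. A \emph{virtual homomorphism} is a homomorphism to $\Lambda$ from a finite index subgroup of $\Gamma$. The closest earlier result is the following, which builds on work of Fisher and Whyte \cite{FW}.

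\begin{theorem}[Fisher--Nguyen \cite{FN}]\label{FN}
Let $\Gamma$ and $\Lambda$ be non-uniform. Suppose that
\begin{enumerate}
\item the Weyl chamber pattern of $G$ embeds linearly in that of $G'$ only by conformal maps, and
\item no closed subgroup of $G'$ containing $G$ has a compact orbit on $\Lambda\bs G'$.
\end{enumerate}
Then every quasi-isometric embedding $\Gamma\to\Lambda$ is at bounded distance from a virtual homomorphism.
\end{theorem}

Nguyen extended this to semisimple groups, keeping a hypothesis on patterns \cite{Ngu}. For symmetric spaces such a hypothesis is needed, because of the following construction. Let $G=KAN$ and $G'=K'A'N'$ be Iwasawa decompositions, and let $o\in X$, $o'\in Y$ be the base points. An \emph{$AN$-embedding} is an injective continuous homomorphism $\rho:AN\to A'N'$ with $\rho(A)=A'$. It is \emph{conformal} if its restriction to $A$ is a similarity. Given $g\in G$ and $g'\in G'$, the \emph{$AN$-map}
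\[
gbo\mapsto g'\rho(b)o'\qquad(b\in AN)
\]
is a quasi-isometric embedding $X\to Y$ \cite[Theorem 1.5]{FW}. Non-conformal examples exist, for instance from $\SL_{r+1}(\RR)$ to $\Sp_{2r}(\RR)$.

Fisher and Nguyen left open whether (1) is needed for lattices. We remove it, replace (2) by the exact condition, and drop the assumption that the map is quasi-isometric.

\begin{theorem}\label{main}
Let $\Gamma$ be non-uniform. The following are equivalent.
\begin{enumerate}
\item[(i)] No closed subgroup of $G'$ that contains the image of an $AN$-embedding has a compact orbit on $\Lambda\bs G'$.
\item[(ii)] Every quasi-isometric embedding $\Gamma\to\Lambda$ is at bounded distance from a virtual homomorphism.
\item[(iii)] Every weakly regular map $\Gamma\to\Lambda$ is at bounded distance from a virtual homomorphism.
\end{enumerate}
\end{theorem}

This follows from a theorem about individual maps, which has no hypothesis on the lattices. A \emph{limit} of $\varphi$ is a pointwise limit of maps $\gamma\mapsto\lambda_n\varphi(\gamma_n\gamma)$ with $\gamma_n\in\Gamma$ and $\lambda_n\in\Lambda$.

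\begin{theorem}\label{tri}
Let $\varphi:\Gamma\to\Lambda$ be weakly regular. One of the following holds.
\begin{enumerate}
\item[(a)] $\varphi$ is at bounded distance from a totally geodesic embedding $X\to Y$ and from a virtual homomorphism.
\item[(b)] $\varphi$ is at bounded distance from a totally geodesic embedding, and its image lies within bounded distance of $g'Ho'$. Here $\Lambda g'H$ is a compact orbit of a closed subgroup $H$ containing a subgroup locally isomorphic to $G$.
\item[(c)] Some limit of $\varphi$ is at bounded distance from an $AN$-map $gbo\mapsto g'\rho(b)o'$. Here $\rho$ is not conformal, and $\rho(AN)$ lies in a closed subgroup $H$ with $\Lambda g'H$ compact.
\end{enumerate}
\end{theorem}

An $AN$-embedding embeds one Weyl chamber pattern in the other. So hypothesis (1) of Theorem \ref{FN} excludes (c), while (2) excludes (b).

\begin{corollary}
Theorem \ref{FN} holds for all weakly regular maps. In particular, using \cite[Appendix]{FN}, every coarse embedding $\SL_n(\ZZ)\to\SL_n(\ZZ[i])$, $n\ge3$, is at bounded distance from a virtual homomorphism.
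\end{corollary}

The next corollary includes pairs for which (1) fails, such as $\SL_4(\ZZ)$ and $\SO(3,4;\ZZ)$.

\begin{corollary}\label{split}
Let $G'$ be split of type $A$, $B$, $C$ or $D$, and let $\Lambda$ be non-uniform. Then every weakly regular map $\Gamma\to\Lambda$ satisfies \textup{(a)}.
\end{corollary}

As a by-product, there is no weakly regular map $\SL_{r+1}(\ZZ)\to\Sp_{2r}(\ZZ)$, since $\mathfrak{sl}_{r+1}$ does not embed in $\mathfrak{sp}_{2r}$. The existence of a quasi-isometric embedding was asked about in \cite{FN}.

One would like (c) to describe $\varphi$ itself. That statement is false: the image can be shared between different compact orbits.

\begin{proposition}\label{bend}
Let $G=\SL_3(\RR)$, with any lattice $\Gamma$. There are a non-uniform lattice $\Lambda<\SO(2,10)$ and a quasi-isometric embedding $\varphi:\Gamma\to\Lambda$ with the following property. The image of $\varphi$ is not within bounded distance of any totally geodesic subspace of $Y$ having bounded image in $\Lambda\bs Y$, and $\varphi$ is not at bounded distance from a totally geodesic embedding.
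\end{proposition}

We do not obtain a global description of the maps in case (c). In particular we leave open:

\begin{question}
In case \textup{(c)}, does $\varphi$ extend to a quasi-isometric embedding $X\to\Lambda$?
\end{question}

\noindent{\bf Outline of proof and differences from earlier work:}
As in \cite{Esk,Dru,FN}, we study $\varphi$ on almost every flat. Section \ref{sec:good} shows by counting that a weakly regular map is quasi-isometric on a random flat, up to a logarithmic error. It also proves a Morse lemma for such flats. The topological input is geodesic extension for top-dimensional cycles, as in \cite{KL,BKS,KLa}. For coarse embeddings between symmetric spaces, Bensaid proved monotonicity of rank by a different method \cite{Ben}.

Without a hypothesis on patterns, flats need not go to flats, so the boundary map of \cite{FN} is not available. Instead we put an $AN$-invariant measure on the space of limits of $\varphi$. Spaces of embeddings were used in this way by Shalom \cite{Sha}, and averaging over $AN$ is familiar from the Zimmer program \cite{BFH}. Sections \ref{sec:bdry} and \ref{sec:reg} show that almost every limit is close to an $AN$-map. The use of commutators of root groups there is inspired by the high entropy method \cite{EK}. The Morse lemma is what turns sublinear closeness into bounded closeness.

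Section \ref{sec:flats} passes from the limits back to $\varphi$ when the limits are conformal. An area count supplies the conformality that is assumed in \cite{FW,FN}, after which we use the codimension two lemma of \cite{FW}. A short cocycle argument then replaces the extension of the boundary map to a morphism of buildings. In Section \ref{sec:rig}, Ratner's theorems produce the homomorphism or the compact orbit, as in \cite{Esk,FN}. The appendix proves Corollary \ref{split} and Proposition \ref{bend}.

\section{Preliminaries}

We write $d(g,h)=d(go,ho)$, and likewise in $G'$. Primed objects belong to $G'$. Let $\fa$ be the Lie algebra of $A$, put $a_x=\exp x$ for $x\in\fa$, and let $M$ be the centralizer of $A$ in $K$. Let $\Xi$ be the root system, $W$ the Weyl group, and $\fa_+$ the positive chamber. Since we multiply on the right, we label root spaces by
\[
\Ad(a_x^{-1})V=e^{\alpha(x)}V\qquad(V\in\fg_\alpha).
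\]
The Lie algebra $\fn$ of $N$ is the sum of the positive root spaces, and is generated by the simple ones. The root group $U_\alpha$ has Lie algebra $\sum_{t>0}\fg_{t\alpha}$. For $u\in U_\alpha$, the distance $d(gua_x,ga_x)$ is bounded on the half-space $\alpha(x)\le0$. The flats containing the chamber at infinity of $-\fa_+$ are the flats $nAo$, $n\in N$.

For $n_i\in N'$ and $h_i\in\fa'$, with $t=d(n_1\exp h_1,n_2\exp h_2)$, we have the standard estimates
\begin{equation}\label{iwa}
|h_1-h_2|\le t,\qquad \bigl\|\log\bigl(\exp(-h_1)\,n_1^{-1}n_2\exp h_1\bigr)\bigr\|\le Ce^{Ct}.
\end{equation}

Passing to a finite index subgroup, we assume that $\Gamma$ is torsion free. The \emph{depth} of $g\in G$ is $\ell(g)=d(go,\Gamma o)$. The Haar measure of $\{\ell>s\}\subset\Gamma\bs G$ is at most $Ce^{-cs}$ \cite[\S5]{KM}. Choose a point $[g]\in\Gamma$ nearest to $go$, in a Borel and $\Gamma$-equivariant way that depends only on $go$. Extend $\varphi$ to $G$ by $\varphi(g)=\varphi([g])$. Then
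\begin{equation}\label{lip}
d(\varphi(g),\varphi(h))\le L\bigl(d(g,h)+\ell(g)+\ell(h)+1\bigr).
\end{equation}
Constants $C,c>0$ may depend on the lattices and on $L$, but not otherwise on the map.

We use the following facts.
\begin{itemize}
\item Closed noncompact subgroups of $G$ are ergodic on $\Gamma\bs G$ (Moore). An ergodic $AN$-invariant probability measure is ergodic for $A$ (Mautner).
\item \emph{Recurrence.} Suppose $A$ preserves a probability measure and acts on a vector space by an $\RR$-diagonalizable representation. Then an equivariant measurable map to that space, or to one of its Grassmannians, takes values in the fixed points almost everywhere.
\item \emph{Non-divergence} \cite{DM}. There is $d_1$ such that every segment $\{g\exp tV:0\le t\le t_0\}$ of a unipotent flow with $\ell(g)\le1$ spends at least half its time in $\{\ell\le d_1\}$.
\item \emph{Ratner's theorems} \cite{Rat1,Rat2}. Let a connected subgroup generated by unipotent one-parameter subgroups act on a finite volume homogeneous space. Its ergodic probability measures are the invariant measures on closed orbits of larger connected subgroups, and its orbit closures are such finite volume orbits.
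\item An asymptotic cone $Y_\omega$ of $Y$ is a Euclidean building of rank $r$, whose flats are ultralimits of flats \cite{KL}. Its compact subsets have covering dimension at most $r$ \cite{Kle}.
\end{itemize}

Identities between measurable functions are meant almost everywhere, for each value of the group variables. We use Fubini's theorem without comment.

\section{Good flats}\label{sec:good}

In this section $\varphi$ is any weakly regular map with constant $L$.

\subsection{Counting}

\begin{lemma}\label{count}
There are $\kappa>0$, depending only on $X$, and $c_0>0$ with the following property. Let $V$ be a unit vector in a root space, $g\in G$, $q\in Y$ and $s\ge0$. The proportion of $t\in[0,e^s]$ with
\[
\ell(g\exp tV)\le c_0s\quad\text{and}\quad d(\varphi(g\exp tV),q)\le c_0s
\]
is at most $Ce^{-s/2}$.

Consequently, for fixed $D$ and any flat $F\subset Y$, the proportion of $t\in[0,e^s]$ with $\ell(g\exp tV)\le D$ and $d(\varphi(g\exp tV),F)\le D$ tends to $0$ as $s\to\infty$, uniformly in $\varphi$, $g$ and $F$.
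\end{lemma}

\begin{proof}
Choose $k$ with $k^{-1}\log(2+|t|)-C\le d(1,\exp tV)\le k\log(2+|t|)$ for all such $V$, and put $\kappa=1/(8k)$. The ball of radius $c_0s$ about $q$ contains at most $Ce^{bc_0s}$ elements of $\Lambda$, where $b$ depends only on $Y$. For the values of $t$ in question, the points $[g\exp tV]$ are mapped into this ball, and they lie within $2(k+c_0)s+C$ of each other. So there are at most $Ce^{(bc_0+2\kappa(k+c_0))s}$ of them. Each accounts for a set of $t$ of diameter at most $Ce^{2kc_0s}$. For small $c_0$ the total measure is at most $Ce^{s/2}$.

In the second statement the image points lie near $F$ and within $O(s)$ of each other. They are therefore covered by $O(s^r)$ unit balls.
\end{proof}

With $c_1>0$ a constant chosen in the next proof, call $g\in G$ \emph{$D$-good} if for all $x,y\in\fa$
\begin{gather*}
\ell(ga_x)\le D\log(2+|x|),\\
d(\varphi(ga_x),\varphi(ga_y))\ge c_1|x-y|-D\log(2+|x|+|y|).
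\end{gather*}
By \eqref{lip}, the map $x\mapsto\varphi(ga_x)$ then induces a bi-Lipschitz embedding of $\fa$ in every asymptotic cone based at $\varphi(g)$.

\begin{lemma}\label{good}
For every bounded $B\subset G$ and $\epsilon>0$ there is $D$ such that, for all $\varphi$ and all $x_0\in\fa$, the set of $g\in B$ for which $ga_{x_0}$ is not $D$-good has Haar measure at most $\epsilon$.
\end{lemma}

\begin{proof}
Haar measure on $\Gamma\bs G$ is $A$-invariant. So $\{g\in B:\ell(ga_x)>s\}$ has measure at most $C_Be^{-cs}$, for every $x$.

Let $x,y\in\fa$, and choose a root with $\alpha(y-x)\ge c|x-y|$. Put $m=\max(\alpha(x),0)$ and $s=\alpha(y)-m$. After replacing $(\alpha,x,y)$ by $(-\alpha,y,x)$ if necessary, we have $s\ge\alpha(y-x)/2$. Let $V\in\fg_\alpha$ be a unit vector and $u_t=\exp tV$ for $0\le t\le e^{-m}$. Then
\[
d(gu_ta_x,ga_x)\le C,\qquad gu_ta_y=ga_y\exp(te^{\alpha(y)}V),
\]
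and $te^{\alpha(y)}$ ranges over $[0,e^s]$.

Let $E$ be the set of $g$ for which $\ell(ga_x)$, $\ell(ga_y)$ and $d(\varphi(ga_x),\varphi(ga_y))$ are all at most $c's$. Take $c'$ small and $s$ large. By \eqref{lip} and Lemma \ref{count} with $q=\varphi(ga_x)$, for every $g$ the proportion of $t$ with $gu_t\in E$ is at most $Ce^{-s/2}$. Integrate over $g$ in a bounded neighborhood of $B$ and use right invariance of Haar measure. We get that $E\cap B$ has measure at most $C_Be^{-s/2}$. Hence, for some $c_1>0$,
\[
\bigl|\{g\in B: d(\varphi(ga_x),\varphi(ga_y))\le c_1|x-y|\}\bigr|\le C_Be^{-c|x-y|}.
\]

Now sum the two estimates over $x,y\in\ZZ^r\subset\fa$, applied at $x_0+x$ and $x_0+y$. We use the first with $s=D_0\log(2+|x|)$, and the second for pairs with $|x-y|\ge D_0\log(2+|x|+|y|)$. The sum is less than $\epsilon$ for large $D_0$. The remaining $x,y$ are handled by \eqref{lip}.
\end{proof}

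\subsection{A Morse lemma}

\begin{lemma}\label{morse}
There is $\epsilon_0>0$, and for each $D$ a number $D^*$, with the following property. Let $g$ be $D$-good, let $R\ge D^*$, and let $\mathcal C$ be a chamber at infinity of $Y$. Then there is $x\in\fa$ with $|x|\le R$ such that, for every flat $F$ with $\mathcal C\subset F(\infty)$,
\[
d(\varphi(ga_x),F)\le\epsilon_0R\quad\Longrightarrow\quad d(\varphi(g),F)\le D^*.
\]
In particular, if $\varphi(ga_x)$ is within $\epsilon_0R$ of a flat $F$ for all $|x|\le R$, then $d(\varphi(g),F)\le D^*$.
\end{lemma}

\begin{proof}
We first work at one scale. We claim that for each $\epsilon>0$ there is $\theta>0$ such that the following holds for $R\ge1/\theta$ and $\zeta\in\partial Y$. If $\phi:B(0,R)\to Y$ satisfies
\[
c_1|x-y|-\theta R\le d(\phi(x),\phi(y))\le L|x-y|+\theta R,
\]
then for some $x$ with $|x|=R$ the ray from $\phi(x)$ to $\zeta$ passes within $\epsilon R$ of $\phi(0)$.

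If not, we obtain in an asymptotic cone a bi-Lipschitz embedding $\phi$ of the unit ball $B$, and a point at infinity, such that the rays from $\phi(\partial B)$ to that point miss $\phi(0)$. Push $\phi|_{\partial B}$ far along these rays and then cone it off. This gives a filling of $\phi|_{\partial B}$ that misses $\phi(0)$. Together with $\phi$ it forms a map $\Sigma:S^r\to Y_\omega$.

Collapse the complement of a small ball about $\phi(0)$ in the image of $\Sigma$. This gives $\chi:\Sigma(S^r)\to S^r$ such that $\chi\circ\Sigma$ has degree $\pm1$. The geodesic cone over $\Sigma$ is compact, so it has dimension at most $r$, and $\chi$ extends over it \cite[Theorem VI.4]{HW}. Thus $\chi\circ\Sigma$ is null-homotopic, a contradiction.

Now we iterate. We may assume that $\mathcal C$ is the chamber of $-\fa'_+$. Fix a unit vector $h^*$ in the interior of $\fa'_+$, and let $\zeta$ be the endpoint of $-h^*$. Let $R_k=2^kR_0$, where $R_m=R/2$ and $R_0$ is large but bounded in terms of $D$ and $\epsilon$. Starting from $x_0=0$, the claim gives points $x_1,\dots,x_m$ with $|x_{k+1}-x_k|=R_k$, such that the ray from $p_{k+1}$ to $\zeta$ passes within $\epsilon R_k$ of $p_k$. Here
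\[
p_k=\varphi(ga_{x_k})o'=n_k\exp(h_k)o',\qquad n_k\in N',\ h_k\in\fa'.
\]
That ray is $t\mapsto n_{k+1}\exp(h_{k+1}-th^*)o'$. So for small $\epsilon$ we have $|h_{k+1}-h_k-t_kh^*|\le\epsilon R_k$ with $t_k\ge c_1R_k/2$. Hence $\alpha'(h_k-h_0)\ge b(R_k-R_0)$ for all positive roots $\alpha'$, where $b>0$ does not depend on $\epsilon$. By \eqref{iwa},
\[
\bigl\|\log\bigl(\exp(-h_0)\,n_k^{-1}n_{k+1}\exp h_0\bigr)\bigr\|\le Ce^{C\epsilon R_k-b(R_k-R_0)}.
\]
Take $x=x_m$ and $\epsilon_0=\epsilon/2$. If $F=n_{m+1}A'o'$ passes within $\epsilon_0R$ of $p_m$, the same bound holds for $k=m$. Fix $\epsilon$ with $C\epsilon<b/2$. The sum of the bounds is then controlled by $R_0$, and hence so is $d(p_0,F)$.
\end{proof}

\section{Measurable boundary maps for limits}\label{sec:bdry}

Let $\Omega$ be the set of limits of $\varphi$. Its elements are weakly regular with constant $L$, and $\Lambda\bs\Omega$ is compact. Let $Z$ be the quotient of $\Omega\times G$ by the action
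\[
(\gamma,\lambda)(\psi,g)=(\lambda\psi(\gamma^{-1}\,\cdot),\gamma g)
\]
of $\Gamma\times\Lambda$. The group $G$ acts on $Z$ on the right, and $Z\to\Gamma\bs G$ is proper. For $z=(\psi,g)$ put $\Phi(z)=\psi(g)\in\Lambda$ and $\ell(z)=\ell(g)$. We lift measures from $Z$ to $\Omega\times G$, and all our constructions will be $\Gamma\times\Lambda$-equivariant.

In this section and the next, $\mu$ is an ergodic $AN$-invariant probability measure on $Z$ that projects to Haar measure on $\Gamma\bs G$.

\begin{proposition}\label{osel}
There is a linear isomorphism $T:\fa\to\fa'$ such that, for almost every $z$, there is $\eta\in G'$ with
\begin{equation}\label{track}
d\bigl(\Phi(za_x),\eta\exp Tx\bigr)=o(|x|),\qquad\ell(za_x)=o(|x|).
\end{equation}
The coset $\eta M'A'$ is determined by $z$ and is measurable.
\end{proposition}

\begin{proof}
The statement about $\ell$ follows from the Borel--Cantelli lemma. By \eqref{lip}, the logarithm of the norm of the cocycle $\Ad(\Phi(za_x)^{-1}\Phi(z))$ has all moments. So the higher rank Oseledets theorem \cite[Theorem 2.4]{BRH} applies to $\ZZ^r\subset\fa$, and \eqref{lip} extends its conclusion to $\fa$. It gives linear forms $\chi$ on $\fa$ and an $A$-invariant measurable splitting $\fg'=\bigoplus E_\chi(z)$ with
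\[
\log\|\Ad(\Phi(za_x)^{-1})V\|=\chi(x)+o(|x|)\qquad(0\ne V\in E_\chi(z)).
\]
Comparing growth rates shows $[E_\chi,E_{\chi'}]\subset E_{\chi+\chi'}$. So the operators acting by $-\chi(x)$ on $E_\chi$ are commuting $\RR$-diagonalizable derivations of $\fg'$. They therefore have the form $\ad(\Ad(\eta)Tx)$, with $\eta\in G'$ and $T:\fa\to\fa'$ linear. By ergodicity we may take $T$ constant. The operator $\Ad(\Phi(za_x)^{-1}\eta\exp Tx)$ has norm $e^{o(|x|)}$ and determinant one. This gives \eqref{track}.

Suppose $Tx=0$ with $x\ne0$. Changing the sign of $x$, choose a positive root with $\alpha(x)>0$, and a unit vector $V\in\fg_\alpha$. For almost every $t\in[0,1]$ the point $z\exp(tV)a_{kx}$ has depth $o(k)$, and its image is within $o(k)$ of $\Phi(z)$. This contradicts Lemma \ref{count} at the point $za_{kx}$, with $s=k\alpha(x)$. So $T$ is an isomorphism. Uniqueness of the coset follows, since $M'A'$ is the centralizer of $A'$.
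\end{proof}

We choose the positive roots of $G'$ so that $T\fa_+$ meets the interior of $\fa'_+$. We write $T(a_x)=\exp Tx$ and $F'(z)=\eta A'o'$. For $\alpha\in\Xi$, let $U'_\alpha$ be the subgroup whose Lie algebra is the sum of the $\fg'_{\alpha'}$ for which $\alpha'\circ T$ is a positive multiple of $\alpha$. A \emph{frame} is a pair $\hz=(z,\eta)$ satisfying \eqref{track}. The frames form a principal $M'A'$-bundle.

Let $n\in N$, and let $(z,\eta)$ and $(zn,\eta_1)$ be frames. For $x\in-\fa_+$, the rays $\eta\exp(tTx)o'$ and $\eta_1\exp(tTx)o'$ diverge sublinearly, so they are asymptotic. Hence $\eta^{-1}\eta_1\in N'M'A'$. Thus there is a unique $f(\hz,n)\in N'$ such that $(zn,\eta f(\hz,n))$ is a frame. If $n\in U_\alpha$, the same reasoning applies to all $x$ with $\alpha(x)\le0$, and so $f(\hz,n)\in U'_\alpha$.

The map $f(\hz,\cdot):N\to N'$ is the boundary map in horospherical coordinates. The formulas $\hz n=(zn,\eta f(\hz,n))$ and $\hz a=(za,\eta T(a))$ define an action of $AN$ on frames, and
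\begin{equation}\label{coc}
\begin{gathered}
f(\hz,n_1n_2)=f(\hz,n_1)f(\hz n_1,n_2),\\
f(\hz a,a^{-1}na)=T(a)^{-1}f(\hz,n)T(a).
\end{gathered}
\end{equation}

\begin{lemma}\label{nontriv}
If $\alpha>0$ and $0\ne V\in\fg_\alpha$, then $f(\hz,\exp tV)\ne1$ for almost every $(\hz,t)$.
\end{lemma}

\begin{proof}
Otherwise, for some generic $\hz$, the equality $f(\hz,\exp tV)=1$ holds on a set of $t$ of positive measure. For these $t$, the point $\Phi(z\exp(tV)a_{kx})$ is within $o(k)$ of $\eta\exp(kTx)$. When $\alpha(x)>0$, this contradicts Lemma \ref{count} as before.
\end{proof}

The next lemma is purely algebraic, and we will use it again in Section \ref{sec:flats}. Let $N_0$ be the group generated by the $U_\alpha$ with $\alpha>0$ not proportional to a simple root.

\begin{lemma}\label{roots}
Let $N$ act on a measure space, preserving the measure class. Let $f$ be a measurable $N'$-valued cocycle with $f(\cdot,u)\in U'_\alpha$ for $u\in U_\alpha$, $\alpha>0$. Let $u\in U_\alpha$ and $v\in U_\beta$, where $\alpha,\beta$ are positive and not proportional.
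\begin{enumerate}
\item $f(ev,u)=f(e,u)$.
\item For $n\in N_0$ the function $f(\cdot,n)$ is $N$-invariant, and $f(e,\cdot)$ agrees almost everywhere on $N_0$ with a continuous homomorphism.
\item $[f(e,u),f(e,v)]=f(e,[u,v])$, where $[u,v]=u^{-1}v^{-1}uv\in N_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $uv=vu[u,v]$ we get
\[
f(e,u)f(eu,v)=f(e,v)f(ev,u)f(evu,[u,v]).
\]
All factors lie in the group spanned by the roots $\alpha'$ with $\alpha'\circ T$ in the closed cone on $\alpha,\beta$. The last factor lies in the normal subgroup given by the open cone, and the quotient is $U'_\alpha\times U'_\beta$. Projecting to this quotient gives (1).

The simple root groups generate $N$, so (1) gives the invariance in (2). The cocycle identity then makes $f(e,\cdot)$ a measurable homomorphism on $N_0$, hence a continuous one. Substituting (1) and (2) in the displayed identity gives (3).
\end{proof}

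\section{Regularity of the boundary map}\label{sec:reg}

\begin{theorem}\label{model}
There is an $AN$-embedding $\rho$ with $\rho|_A=T$, and an ergodic $AN$-invariant probability measure $\hat\mu$ on frames modulo $\Gamma\times\Lambda$ that projects to $\mu$, such that $f(\hz,n)=\rho(n)$ and
\[
d\bigl(\Phi(zb),\eta\rho(b)\bigr)\le C(1+\ell(zb))\qquad(b\in AN)
\]
for $\hat\mu$-almost every $\hz=(z,\eta)$. Moreover $T$ belongs to a finite set that depends only on $G$ and $G'$.
\end{theorem}

\begin{proof}
\step{Step 1: normalizing the frames.}
Let $\alpha$ be a simple root. By Lemma \ref{nontriv}, $U'_\alpha$ is nontrivial. Let $\alpha'$ be the shortest of its (one or two) roots for which the $\fg'_{\alpha'}$-component of $\log f(\hz,u)$ does not vanish for almost all $u\in U_\alpha$. By ergodicity, $\alpha'$ does not depend on $\hz$. For $n\in N$, let $X_\alpha(\hz,n)$ be the $\fg'_{\alpha'}$-component of $\log f(\hz,n)$. This is an additive cocycle, and it vanishes on the other root groups.

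Choose a simple root $\beta$ such that $\alpha+\beta$ is a root. We claim that
\[
[X_\alpha(\hz,u),X_\beta(\hz,v)]\qquad(u\in U_\alpha,\ v\in U_\beta)
\]
is not almost everywhere zero in $(u,v)$. If $\langle\alpha',\beta'\rangle<0$, this holds because $\ad X$ is injective on $\fg'_{\beta'}$ for every nonzero $X\in\fg'_{\alpha'}$, by the representation theory of $\mathfrak{sl}_2$.

Suppose $\langle\alpha',\beta'\rangle\ge0$. If $f(\hz,u)$ and $f(\hz,v)$ commuted for almost all $u,v$, then by Lemma \ref{roots} the homomorphism $f(\hz,\cdot)|_{N_0}$ would kill $[\fg_\alpha,\fg_\beta]\ne0$. This contradicts Lemma \ref{nontriv}. A root that is the sum of a root of $U'_\alpha$ and a root of $U'_\beta$ is longer than both summands. So neither summand is twice a root, as such roots are the longest. Hence $[\log f(\hz,u),\log f(\hz,v)]=[X_\alpha,X_\beta]$, and the claim follows.

Let $\fc(\hz)$ be the set of $X\in\fg'_{\alpha'}$ that commute with $X_\beta(\hz,v)$ for almost all $v\in U_\beta$. It is $N$-invariant: under $U_\beta$ by the cocycle identity, and under the other root groups by Lemma \ref{roots}(1). The bracket above is the $\fg'_{\alpha'+\beta'}$-component of $\log f(\hz,[u,v])$, so it is $N$-invariant. Since $X_\beta(\cdot,v)$ is $U_\alpha$-invariant, it follows that
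\[
E_\alpha(\hz,u)=X_\alpha(\hz,u)\bmod\fc(\hz)
\]
is $U_\alpha$-invariant in $\hz$. It is invariant under the other root groups by Lemma \ref{roots}(1). So $E_\alpha(\hz,\cdot)$ extends to a homomorphism on $N$, given by a nonzero linear map $\fg_\alpha\to\fg'_{\alpha'}/\fc(\hz)$. Let $\|E_\alpha(\hz)\|$ be its norm, using $M'$-invariant inner products.

Replacing $\eta$ by $\eta\exp h$ multiplies $\|E_\alpha\|$ by $e^{\alpha'(h)}$. The roots $\alpha'$, for $\alpha$ simple, form a basis of the dual of $\fa'$. So the frames with $\|E_\alpha\|=1$ for all simple $\alpha$ form an $N$-invariant principal $M'$-bundle. By \eqref{coc},
\[
\|E_\alpha(\hz a_x)\|=e^{\alpha'(Tx)-\alpha(x)}\|E_\alpha(\hz)\|.
\]
So this bundle is preserved by $(z,\eta)\mapsto(za_x,\eta\exp T_1x)$, where $T_1$ is defined by $\alpha'\circ T_1=\alpha$. The function $d(\Phi(z),\eta)$ on the bundle descends to $Z$, so it returns to bounded values along the rays $za_{tx}$. Comparing with \eqref{track} gives $T_1=T$. Thus
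\[
\alpha'\circ T=\alpha\quad\text{for all simple }\alpha,
\]
and there are only finitely many possibilities for $T$.

Let $\hat\mu$ be a typical ergodic component of the $M'$-invariant lift of $\mu$ to this bundle. By \eqref{coc} and recurrence, the derivative of $f(\hz,\cdot)|_{N_0}$ is $A$-equivariant, and therefore constant.

\step{Step 2: the image is near many of the flats $F'(zn)$.}
We claim that for each $d_0$ there are $D,\delta>0$ and a compact set $B_N\subset N$ such that, for almost every $z$ with $\ell(z)\le d_0$, the set
\[
S(z)=\{n\in B_N: d(\Phi(z),F'(zn))\le D\}
\]
has Haar measure at least $\delta$.

Represent $W$ by elements of $K$, and let $N^-$ be the group opposite to $N$. Fix a compact set $B\subset G$ of positive measure with $Bw\subset NN^-AM$ for all $w\in W$. For $k\in B$, let $n_w(k)\in N$ be the first factor of $kw$. The laws of the $n_w(k)$ have bounded densities and are supported in a compact set $B_N$.

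Let $z=(\psi,g)$. The flat $gkAo$ lies within bounded distance of the union of the sectors $gn_w(k)\exp(\fa_+)o$. So by \eqref{track}, for almost every $k$ the point $\psi(gka_x)$ is within $o(|x|)$ of $\bigcup_wF'(zn_w(k))$. These flats share the chamber at infinity of $\eta\exp(-\fa'_+)$. By Lemma \ref{good}, $gk$ is $D_0$-good for $\psi$ for half of all $k\in B$, with $D_0$ depending only on $d_0$. For those $k$, Lemma \ref{morse} with $R$ large shows that one of the flats $F'(zn_w(k))$ passes within $D_0^*$ of $\psi(gk)$. The claim follows.

\step{Step 3: the $A'$-coordinate.}
Write $\Phi(z)o'=\eta\,m\exp(h(z))o'$ with $m\in N'$ and $h(z)\in\fa'$. We claim that
\begin{equation}\label{pin}
|h(z)|\le C(1+\ell(z)).
\end{equation}
By \eqref{iwa} and \eqref{lip}, moving $z$ by $b\in AN$ changes $h$ by at most $C(1+d(1,b)+\ell(z))$. So we may assume $\ell(z)\le1$.

For $n_1,n_2\in S(z)$, Step 2 and \eqref{iwa} show that the element
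\[
\exp(-h(z))\,f(\hz,n_1)^{-1}f(\hz,n_2)\exp h(z)
\]
is bounded. Modulo $\fc(\hz)$, the $\fg'_{\alpha'}$-component of its logarithm is
\[
e^{\alpha'(h(z))}\bigl(E_\alpha(\hz,n_2)-E_\alpha(\hz,n_1)\bigr).
\]
Since $\|E_\alpha\|=1$ and $S(z)$ has measure at least $\delta$, we can choose $n_1,n_2$ so that this difference has norm at least $c$. Hence $\alpha'(h(z))\le C$ for every simple $\alpha$.

For the lower bound, let $\xi$ be the highest root and $\xi'=\xi\circ T^{-1}$. This is a combination of all the $\alpha'$ with positive coefficients, so it suffices to bound $\xi'(h(z))$ below. Take a unit vector $V\in\fg_\xi$. Then $u_t=\exp tV$ is central in $N$ and lies in $N_0$. By Step 1, $f(\cdot,u_t)=\exp tV'$ for a fixed $V'\in\fg'_{\xi'}$.

Apply non-divergence, and Step 2 with $d_0=d_1$. For each $s\ge1$, Fubini's theorem gives a generic $n\in B_N$ such that $\ell(zu_t)\le d_1$ and $n\in S(zu_t)$ for a definite proportion of $t\in[0,e^s]$. For these $t$, the point $\Phi(zu_t)$ is within $D$ of a point
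\[
\eta f(\hz,n)\exp(tV')\exp(h_t)o'\in F'(zu_tn),\qquad|h_t-h(z)|\le Cs.
\]
This point is within $Ce^{s+\xi'(h_t)}$ of the single flat $F'(zn)$. If $\xi'(h(z))\le-C_1s$ for a large constant $C_1$, that distance is at most $1$. Once $s$ exceeds a fixed constant, this contradicts the second part of Lemma \ref{count}. So \eqref{pin} holds.

\step{Step 4: the cocycle is bounded.}
Fix $x$ with $Tx$ in the interior of $\fa'_+$, and write
\[
\Phi(za_{kx})o'=\eta\,m_k\exp\bigl(kTx+h(za_{kx})\bigr)o',\qquad m_k\in N'.
\]
By \eqref{lip}, \eqref{iwa} and \eqref{pin},
\[
\|\log(m_k^{-1}m_{k+1})\|\le Ce^{C\ell(za_{kx})-ck}.
\]
Also $m_k\to1$ by \eqref{track}. Therefore $d(\Phi(z),\eta)$ is bounded by an almost everywhere finite function $Q$ that depends only on the image of $z$ in $\Gamma\bs G$.

Choose $Q_0$ such that the set $P=\{Q\le Q_0,\ \ell\le Q_0\}\subset\Gamma\bs G$ has measure greater than $1/2$. Let $\alpha$ be simple, and let $u\in U_\alpha$ lie in the unit ball. By \eqref{coc}, $f(\cdot,u)$ is invariant under $\exp(\ker\alpha)$. This group commutes with $u$ and is ergodic on $\Gamma\bs G$. So we can move almost every $\hz$ by it until both $z$ and $zu$ lie over $P$. Then
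\[
d(1,f(\hz,u))\le2Q_0+d(\Phi(z),\Phi(zu)).
\]
Thus $f(\cdot,u)$ is essentially bounded, uniformly in $u$.

\step{Step 5: the cocycle is a homomorphism.}
Let $\alpha$ be simple and $V\in\fg_\alpha$, and put $X(\hz,t)=X_\alpha(\hz,\exp tV)$. By Step 4 and the ergodic theorem, $X(\hz,t)/t$ converges to some $\bar X(\hz)$ as $t\to\infty$. By \eqref{coc},
\[
X(\hz a_x,t)=e^{\alpha(x)}X(\hz,e^{-\alpha(x)}t).
\]
So $\bar X$ is $A$-invariant, hence constant, and the law of $X(\cdot,t)/t$ does not depend on $t>0$. Therefore $X(\hz,t)=t\bar X$.

The $\fg'_{2\alpha'}$-component $X_2(\hz,t)$ of $\log f(\hz,\exp tV)$, if there is one, is now also an additive cocycle, bounded for $|t|\le1$. The law of $X_2(\cdot,t)/t^2$ does not depend on $t>0$, and this quantity tends to $0$. So $X_2=0$.

Thus $f(\hz,\exp tV)$ does not depend on $\hz$. Such elements generate $N$, so $f(\hz,n)=\rho(n)$ for a homomorphism $\rho$. By \eqref{coc} it extends by $T$ to $AN$. The Lie algebra of its kernel is spanned by root vectors, so $\rho$ is injective by Lemma \ref{nontriv}.

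Finally, suppose $\ell(z)\le1$ and pick $n\in S(z)$. Then $\rho(n)$ and $h(z)$ are bounded, so $d(\Phi(z),\eta)\le C$. The estimate for all $b$ follows from \eqref{lip}.
\end{proof}

\section{Mapping flats to flats}\label{sec:flats}

We return to $\varphi$ itself. Choose a right $K$-invariant probability measure $\nu$ on $G$ that is equivalent to Haar measure and projects to Haar measure on $\Gamma\bs G$. Let $\mu_R$ be the law of $(\varphi,ga_x)\in Z$, where $g$ has law $\nu$ and $x$ is uniform in $\fa_+\cap B(0,R)$.

These measures all project to Haar measure, so they converge along some sequence $R\to\infty$ to a probability measure $\mu_\infty$. It is $A$-invariant. It is also $N$-invariant, because $ga_xn=g(a_xna_x^{-1})a_x$, and $a_xna_x^{-1}\to1$ as $x$ moves away from the walls. Almost all of its ergodic components project to Haar measure, so Theorem \ref{model} applies to them.

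\begin{theorem}\label{geod}
Suppose $T$ is conformal for almost every ergodic component of $\mu_\infty$. Then there are $\eta_0\in G'$ and a nontrivial homomorphism $\sigma$ from the universal cover of $G$ to $G'$ such that $\varphi$ is at bounded distance from a totally geodesic embedding $\iota(go)=\eta_0\sigma(g)y_0$.
\end{theorem}

\subsection{The image of a flat in the asymptotic cone}
Let $\mathcal S$ be the finite set of ratios of the possible conformal maps $T$. Call $z$ \emph{$(\epsilon,s)$-linear} if, on the ball $|x|\le s$, we have $\ell(za_x)\le\epsilon s$ and the map $x\mapsto\Phi(za_x)$ is within $\epsilon s$ of a similarity into a flat, with ratio in $\mathcal S$. By \eqref{track} and \eqref{lip}, $\mu_\infty$-almost every $z$ lies in the interior of this set for all large $s$. The property is unchanged by right translation by elements of $W$, represented in $K$. So estimates for $x\in\fa_+$ hold in every chamber.

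We choose three sequences in turn.
\begin{itemize}
\item Take $D_n$ such that, for every $x$, the point $ga_x$ is $D_n$-good with $\nu$-probability at least $1-4^{-n}$.
\item Take $s_n\ge n(D_n^*+D_n\log(2+s_n))$ such that the interior of the $(1/n,s_n)$-linear set has $\mu_\infty$-measure greater than $1-4^{-n}$.
\item Take $R_n\ge ns_n$ such that this set has $\mu_{nR_n}$-measure greater than $1-4^{-n}$.
\end{itemize}
Let $E_n(g)$ be the set of $x\in B(0,nR_n)$ for which $ga_x$ is $D_n$-good and $(\varphi,ga_x)$ is $(1/n,s_n)$-linear. By the Borel--Cantelli lemma, for almost every $g$ its complement eventually has proportion at most $2^{-n}$ in that ball. So for each $t$ the proportion of $E_n(g)$ in $B(0,tR_n)$ tends to $1$. Call $g$ \emph{generic} if this holds and $g$ is $D$-good for some $D$.

Fix a nonprincipal ultrafilter $\omega$, and let $Y_\omega$ be the cone at scales $R_n$ with a fixed base point. For generic $g$, the map $\varphi_g(x)=\varphi(ga_x)$ induces a bi-Lipschitz embedding $[\varphi_g]:\fa\to Y_\omega$.

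\begin{proposition}\label{sim}
For generic $g$, the map $[\varphi_g]$ is a similarity onto a flat.
\end{proposition}

\begin{proof}
By \cite[Lemma 1.9]{FW}, there is a closed set of Hausdorff dimension at most $r-2$ off which $[\varphi_g]$ locally maps into a flat. Let $\mathcal U$ be its complement. On $\mathcal U$ the derivative $\mathcal D$ of $[\varphi_g]$ exists almost everywhere.

For $x\in E_n=E_n(g)$ let $\lambda_n(x)\in\mathcal S$ be the ratio of the approximating similarity, and extend $\lambda_n$ by a fixed value in $\mathcal S$. Let $\lambda$ and $J$ be the weak-$*$ ultralimits of $\lambda_n(R_n\,\cdot)$ and $\lambda_n(R_n\,\cdot)^r$. By Jensen's inequality $\lambda^r\le J$, and $\lambda\in\mathcal S$ almost everywhere on the set where equality holds. We claim that, almost everywhere,
\begin{equation}\label{area}
\|\mathcal D\|\le\lambda,\qquad J\le|\det\mathcal D|.
\end{equation}

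For the first inequality, divide a segment of length comparable to $R_n$ into steps of length $s_n$. A step starting at $x\in E_n$ moves $\varphi_g$ by at most $(\lambda_n(x)+2/n)s_n$. By \eqref{lip}, a run of other steps between two points of $E_n$ moves it by at most $2L$ times the length of the run. The runs at the two ends cost an additional $o(R_n)$. Average over the starting point in a rescaled cube $Q$. For a unit vector $e$ this gives
\[
\int_Qd\bigl([\varphi_g](x),[\varphi_g](x+te)\bigr)\,dx\le\int_Q\int_0^t\lambda(x+\tau e)\,d\tau\,dx,
\]
and the inequality follows.

For the second, let $Q$ be a cube a neighborhood of which maps into a flat. That flat is an ultralimit of flats $F_n$. By Lemma \ref{morse}, $\varphi_g(x)$ is within $D_n^*=o(s_n)$ of $F_n$ for all $x\in E_n\cap R_nQ$.

Tile $R_nQ$ by cubes $P$ of diameter $s_n$. After discarding a proportion $o(1)$ of them, $E_n$ has density $1-o(1)$ in each $P$. For large $n$, the function $\lambda_n$ takes a single value $\lambda_P$ on $E_n\cap P$. On this set $\varphi_g$ is within $o(s_n)$ of $F_n$ and multiplies distances by $\lambda_P$ up to an error $o(s_n)$. So it is within $o(s_n)$ of a similarity $S_P:P\to F_n$ of ratio $\lambda_P$.

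Fix $\tau>0$, and shrink each $P$ about its center by the factor $1-\tau$. For large $n$ the images of the shrunken cubes under the maps $S_P$ are disjoint. Otherwise two points of $E_n$ at distance at least $c\tau s_n$ would have images at distance $o(s_n)$, contradicting $D_n$-goodness. All these images lie within $o(R_n)$ of $\varphi_g(R_nQ)$. Comparing volumes in $F_n$ gives
\[
(1-\tau)^r\int_QJ\le\operatorname{vol}[\varphi_g](Q)=\int_Q|\det\mathcal D|.
\]
This proves \eqref{area}.

Now $J\le|\det\mathcal D|\le\|\mathcal D\|^r\le\lambda^r\le J$. So $\mathcal D$ is almost everywhere conformal, with ratio in $\mathcal S$. Hence $[\varphi_g]$ is $1$-quasiconformal on $\mathcal U$, and therefore smooth (by \cite{Res}, or by Weyl's lemma if $r=2$). Since $\mathcal U$ is connected and $\mathcal S$ is finite, it is locally a similarity of constant ratio. Almost every line lies in $\mathcal U$ and maps to a local geodesic, which is a geodesic. By continuity $[\varphi_g]$ multiplies all distances by a constant.
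\end{proof}

\begin{corollary}\label{flat}
For generic $g$ there is a unique flat $F'(g)\subset Y$ such that, for all $D$, we have $d(\varphi(ga),F'(g))\le D^*$ whenever $a\in A$ and $ga$ is $D$-good. Its cone is the image of $[\varphi_g]$.
\end{corollary}

\begin{proof}
The image of $[\varphi_g]$ is an ultralimit of flats $F_n$. If $ga$ is $D$-good, Lemma \ref{morse} with $R=R_n$ gives $d(\varphi(ga),F_n)\le D^*$ for $\omega$-almost every $n$. So the $\omega$-limit of the $F_n$ in $Y$ has the stated property. Any flat with this property is within $o(R_n)$ of $\varphi_g(E_n(g))$, so its cone is the image of $[\varphi_g]$. Flats with the same cone coincide.
\end{proof}

The flat $F'(g)$ is measurable in $g$, and depends only on $gA$.

\subsection{Proof of Theorem \ref{geod}}
Let $V\in\fg_\alpha$ be a unit vector, for any root $\alpha$. Then $F'(g\exp tV)\ne F'(g)$ for almost every $(g,t)$. Indeed, suppose equality holds on a bounded set of positive measure. By Lemma \ref{good} there is $D$ such that, for every $x$, the point $g\exp(tV)a_x$ is $D$-good on half of that set. Its image is then within $D^*$ of $F'(g)$. For $\alpha(x)$ large this contradicts the second part of Lemma \ref{count}.

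For $u\in U_\alpha$, the similarities $[\varphi_g]$ and $[\varphi_{gu}]$ agree on $\{\alpha\le0\}$. So the apartments at infinity of $F'(g)$ and $F'(gu)$ share the corresponding hemisphere. Two distinct apartments meet in an intersection of half-apartments. Hence this hemisphere is a half-apartment, and it is the whole intersection when the flats differ.

Write $F'(g)=\eta A'o'$, and let $T:\fa\to\fa'$ be the isometry proportional to $[\varphi_g]$ in these coordinates. We have shown that $T$ takes root half-spaces to root half-spaces, in a way determined by the flats $F'(\cdot)$. So $T$ is measurable in $g$, and up to $W'$ it has finitely many values. An element of a root group of $G'$ carries $F'(g)$ to $F'(gu)$ and fixes the common half-apartment. So the class of $T$ modulo $W'$ is invariant under every $U_\alpha$, and is almost everywhere constant.

Fix a representative $T$, and define $U'_\alpha$ as before. Now call $\hg=(g,\eta)$ a frame if $F'(g)=\eta A'o'$ and $\eta$ gives this $T$. For $u\in U_\alpha$ there is a unique $f(\hg,u)\in U'_\alpha$ such that $\hg u=(gu,\eta f(\hg,u))$ is a frame.

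For each chamber of $\fa$, the corresponding maximal unipotent subgroup of $G$ acts on frames in this way. Indeed, the values of $f$ involved lie in one maximal unipotent subgroup of $G'$, which meets $M'A'$ trivially. So Lemma \ref{roots} applies for each chamber.

Let $u\in U_\alpha$. Two non-proportional roots are both positive for some chamber. So $f(\cdot,u)$ is invariant under $U_\beta$ for all $\beta$ not proportional to $\alpha$. For a suitable chamber $\alpha$ is dominant, and then it is not proportional to a simple root; the same holds for $-\alpha$. In these chambers, $U_{\pm\alpha}$ lies in the group generated by root groups $U_\beta$ with $\beta$ not proportional to $\alpha$. Hence $f(\cdot,u)$ is invariant under all root groups, and $f(\hg,\cdot)$ is a nontrivial continuous homomorphism $U_\alpha\to U'_\alpha$.

A change of frame conjugates this family of homomorphisms by $M'A'$. That action is algebraic, so its orbits are locally closed. The orbit attached to $g$ is invariant under all root groups, hence is constant almost everywhere. Choose a family $\rho$ in this orbit. Its centralizer $C'$ in $M'A'$ lies in $M'$, so is compact. The frames giving $\rho$ define a measurable map $\eta:G\to G'/C'$ with
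\[
\eta(gu)=\eta(g)\rho(u)\qquad(u\in U_\alpha,\ \alpha\in\Xi).
\]

The group $N_{G'}(C')/C'$ acts freely on the right of $G'/C'$. So every relation among the $u$ holds among the $\rho(u)$ modulo $C'$, and $\rho$ extends to a continuous homomorphism from $G$ to this group. Its derivative lifts to $\sigma:\fg\to\fg'$ centralizing $C'$, and $\eta(g)=\eta_0\sigma(g)C'$ almost everywhere. Thus $F'(g)=\eta_0\sigma(g)A'o'$.

By the Karpelevich--Mostow theorem, the image of $\sigma$ has a totally geodesic orbit. This gives an embedding $\iota(go)=\eta_0\sigma(g)y_0$. The maximal split torus $\sigma(A)$ preserves only one flat. It preserves both $\sigma(A)y_0$ and $A'o'$, the latter because $F'(ga)=F'(g)$. Therefore $F'(g)=\iota(gAo)$.

Choose compact sets $B_1,B_2\subset G$ with nonempty interior such that $k_1Ao$ and $k_2Ao$ have no common point at infinity for $k_i\in B_i$. By Lemma \ref{good}, there is $D$ such that each $\gamma B_i$, $\gamma\in\Gamma$, contains a generic $D$-good point $\gamma k_i$. Then $\varphi(\gamma)$ is uniformly close to both flats $\iota(\gamma k_iAo)$. These flats diverge uniformly away from $\iota(\gamma o)$. So $d(\varphi(\gamma),\iota(\gamma o))$ is bounded.\qed

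\section{Rigidity}\label{sec:rig}

\begin{lemma}\label{alg}
\begin{enumerate}
\item A subalgebra of $\fg'$ containing a copy of $\fg$ is reductive. The centralizer in $G'$ of a copy of $\fg$ is compact.
\item Let $\rho$ be an $AN$-embedding. Let $\fh\subset\fg'$ be a subalgebra containing $d\rho(\fn)$ and normalized by $\fa'$, on which $\ad\fa'$ has trace zero. Then $\fh$ contains $\fa'$, and it is the sum of a semisimple algebra and a center contained in the Lie algebra of $M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a subalgebra $\fl$, the ideal $\mathfrak u=[\fl,\operatorname{rad}\fl]$ consists of nilpotent elements, and $\fl/\mathfrak u$ is reductive. If $\mathfrak u\ne0$, then $\fl$ lies in a proper parabolic subalgebra whose nilradical contains $\mathfrak u$ \cite[\S3]{BT}.

In (1) this is impossible, since a semisimple subalgebra of a proper parabolic subalgebra has real rank less than $r$. Up to conjugacy the centralizer lies in $M'A'$. It fixes root vectors whose roots span the dual of $\fa'$, so it lies in $M'$.

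In (2) take $\fl=\fh+\fa'$. If $\mathfrak u\ne0$, some $h\in\fa'$ has only positive eigenvalues on that nilradical. Then $\ad h$ has positive trace on $\fl$, contrary to the hypothesis. So $\fl$ is reductive. Its center commutes with $\fa'$ and $d\rho(\fn)$, so it lies in the Lie algebra of $M'$. Each $h\in\fa'$ is thus the hyperbolic part of an element of the semisimple algebra $[\fl,\fl]$. Hence $h\in[\fl,\fl]\subset\fh$.
\end{proof}

\begin{lemma}\label{goursat}
Let $S<G\times G'$ be closed and connected, and project onto $G$. Let $\mathcal O\subset\Gamma\bs G\times\Lambda\bs G'$ be a closed $S$-orbit whose projection to $\Gamma\bs G$ is proper. Then one of the following holds.
\begin{enumerate}
\item $S=G\times H$, and $\mathcal O$ is the product of $\Gamma\bs G$ with a compact $H$-orbit.
\item The Lie algebra $\fs$ is the sum of the graph of an embedding $\sigma:\fg\to\fg'$ and a compact subalgebra of $\fg'$ centralizing $\sigma(\fg)$.
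\end{enumerate}
\end{lemma}

\begin{proof}
The ideal $\fs\cap\fg$ of $\fg$ is $\fg$ or $0$. The first case gives (1). In the second, $\fs$ embeds in $\fg'$ and contains a copy of $\fg$, so it is reductive by Lemma \ref{alg}(1). The ideal $\fs\cap\fg'$ then has a complementary ideal, which is a graph. Lemma \ref{alg}(1) gives compactness.
\end{proof}

\begin{proposition}\label{compact}
In Theorem \ref{model}, suppose that $T$ is not conformal. Then there is a closed subgroup $H$ containing $\rho(AN)$ such that $\Lambda\eta H$ is compact for $\hat\mu$-almost every $(z,\eta)$.
\end{proposition}

\begin{proof}
Push $\hat\mu$ forward to $\Gamma\bs G\times\Lambda\bs G'$ by $(\psi,g,\eta)\mapsto(\Gamma g,\Lambda\eta)$. The image measure is invariant and ergodic under $\Delta(b)=(b,\rho(b))$, $b\in AN$. By the estimate in Theorem \ref{model}, its support projects properly to $\Gamma\bs G$.

By Ratner's theorem, almost every $\Delta(N)$-ergodic component is the invariant measure on a closed orbit of a connected group $S$ containing $\Delta(N)$. The component projects to Haar measure on $\Gamma\bs G$, so $S$ projects onto $G$. The Lie algebra of $S$ is an $A$-equivariant function of the point. By recurrence it is normalized by $\Delta(A)$, and so it is constant. The volume of the orbit transforms under $\Delta(A)$ by the determinant on $\fs$. By recurrence again, this determinant is $1$.

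In case (2) of Lemma \ref{goursat}, $\Delta(A)$ normalizes the graph of $\sigma$. So $Tx-\sigma(x)$ centralizes $\sigma(\fg)$ for all $x\in\fa$. It is therefore elliptic and commutes with $\sigma(x)$. Since $Tx$ and $\sigma(x)$ are hyperbolic, $T=\sigma|_\fa$. This map is conformal because $\fg$ is simple, a contradiction.

So we are in case (1). The group $H$ contains $\rho(N)$, and by Lemma \ref{alg}(2) it contains $A'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tri}]
If $T$ is non-conformal for a positive measure set of ergodic components of $\mu_\infty$, then Theorem \ref{model} and Proposition \ref{compact} give (c).

Otherwise Theorem \ref{geod} applies. Let $\Delta<G\times G'$ be the connected subgroup whose Lie algebra is the graph of $\sigma$. By Ratner's theorem, the closure of $(\Gamma,\Lambda\eta_0)\Delta$ is a finite volume orbit of a connected group $S$ containing $\Delta$. It projects properly to $\Gamma\bs G$, because $\iota(\Gamma o)$ is within bounded distance of $\Lambda o'$. Case (1) of Lemma \ref{goursat} gives (b).

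In case (2), $S$ is the product of $\Delta$ and a compact group, and $S\to G$ has compact kernel. So the lattice $S\cap(\Gamma\times\eta_0^{-1}\Lambda\eta_0)$ of $S$ projects, with finite kernel, onto a finite index subgroup of $\Gamma$. A torsion free finite index subgroup of this lattice is the graph of a homomorphism $\gamma\mapsto\eta_0^{-1}\theta(\gamma)\eta_0$, where $\theta$ takes values in $\Lambda$. This differs from $\sigma(\gamma)$ by an element of a fixed compact group. Thus $\theta$ is at bounded distance from $\iota$, and we have (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In cases (b) and (c) of Theorem \ref{tri}, a conjugate of $H$ contains the image of an $AN$-embedding. So (i) implies (iii), which implies (ii).

Suppose (i) fails, with $\rho(AN)\subset H$ and $\Lambda g'H$ compact. We may take $H$ connected. It has a lattice, so it is unimodular, and Lemma \ref{alg}(2) applies. Hence $\Lambda_0=\Lambda\cap g'Hg'^{-1}$ acts properly and cocompactly on a totally geodesic subspace of $Y$. In particular its infinite cyclic subgroups are undistorted in $Y$.

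The $AN$-map $bo\mapsto g'\rho(b)o'$ stays within bounded distance of $\Lambda_0o'$. So it gives a quasi-isometric embedding $\Gamma\to\Lambda_0$. Suppose this is at bounded distance from a virtual homomorphism $\theta$. Then $\theta$ is a quasi-isometric embedding, and it maps a finite index subgroup of $\Gamma$ into $\Lambda_0$. As $\Gamma$ is non-uniform, that subgroup contains a nontrivial unipotent element. This element generates a distorted cyclic group, a contradiction. So (ii) fails.
\end{proof}

\appendix
\section{Examples}

\begin{proof}[Proof of Corollary \ref{split}]
Suppose that (b) or (c) holds. After conjugating, $H$ contains the image of an $AN$-embedding, and by Lemma \ref{alg}(2) it is reductive and contains $A'$. Its roots form a closed subsystem of $\Xi'$ containing a linear image of $\Xi$. This subsystem is therefore irreducible of rank $r$. By the Borel--de Siebenthal classification, it is either $\Xi'$ or $D_r\subset B_r$ with $r\ge3$.

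In the first case $H=G'$, whose orbit is not compact. In the second, by arithmeticity $\Lambda$ is commensurable with the integer points of the orthogonal group of a rational quadratic form. Up to finite index, $g'Hg'^{-1}$ is the stabilizer of a line, and this line is rational by the Borel density theorem. Its orthogonal complement is a rational form of signature $(r,r)$, which is isotropic by Meyer's theorem. So again the orbit is not compact.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bend}]
Let $k=\QQ(\sqrt2)$. On $k^6$ consider the form
\[
q=\sqrt2(x_1^2+x_2^2)-x_3^2-x_4^2-x_5^2-y^2 .
\]
Its trace is a rational form of signature $(2,10)$. Let $\Lambda$ be the corresponding arithmetic lattice, which is non-uniform by Meyer's theorem. The two real places of $k$ give an orthogonal splitting $E_1\oplus E_2\oplus\RR w_1\oplus\RR w_2$. Here $E_1$, of signature $(2,3)$, and the definite space $E_2$ come from the variables $x_i$, and $w_1,w_2$ come from $y$. Put
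\begin{align*}
H_1&=\SO(E_1\oplus\RR w_1)^\circ\times\SO(E_2\oplus\RR w_2),\\
H_2&=\SO(E_1\oplus\RR w_2)^\circ\times\SO(E_2\oplus\RR w_1).
\end{align*}
The first group comes from the anisotropic form $q$ by restriction of scalars. The second is its conjugate under Galois conjugation of $y$, a rational isometry. So both orbits $\Lambda H_i$ are compact. The groups $H_1$ and $H_2$ together generate $G'$.

Take $A'<\SO(E_1)$, with $o'$ compatible with the splitting, and let $w_0\in E_1$ be a unit vector fixed by $A'$. The two positive short root spaces of $G'$ consist of vectors $V_1(w)$ and $V_2(w)$, where $w$ ranges over the definite space fixed by $A'$. They are abelian, and $[V_1(w),V_2(w')]=\langle w,w'\rangle V_{12}$ for a fixed long root vector $V_{12}$. Let $P_1,P_2$ be the simple root vectors of $\mathfrak{sl}_3$. The formulas
\[
d\rho_i(P_1)=V_1(w_0+w_i),\qquad d\rho_i(P_2)=V_2(w_0)
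\]
define $AN$-embeddings $\rho_i:AN\to H_i$ that agree on $A$.

Let $\pi:N\to\RR$ be the $P_1$-coordinate. Define $\beta(na)=\rho_1(na)$ if $\pi(n)\ge0$, and $\beta(na)=\rho_2(na)$ if $\pi(n)\le0$. The two formulas agree when $\pi(n)=0$. So $\beta$ is a Lipschitz map into the group $B$ generated by $\rho_1(AN)$ and $\rho_2(AN)$. The quotient of $B$ by $\exp V_1(\RR w_1+\RR w_2)$ is $AN$, and the quotient map is a Lipschitz left inverse of $\beta$. Also $B$ is undistorted in $A'N'$ by \cite[Proposition 2.1]{FW}. So $gbo\mapsto\beta(b)o'$ is a quasi-isometric embedding $X\to Y$, for any fixed $g$. Its image lies in $H_1o'\cup H_2o'$, within bounded distance of $\Lambda o'$. This gives $\varphi$.

Choose $g$ so that $\ell(gna_x)=o(|x|)$ for almost every $n$. On these flats the map is linear and not conformal, so $\varphi$ is not close to a totally geodesic embedding.

Suppose $\varphi(\Gamma)$ is within bounded distance of a totally geodesic subspace $Y_0$. For almost every $n$, the convex function $d(\cdot,Y_0)$ is sublinear on the maximal flat $\beta(n)A'o'$, so $Y_0$ contains that flat. By analyticity $Y_0$ contains $\rho_1(AN)o'$ and $\rho_2(AN)o'$. The Lie algebra of the group of transvections of $Y_0$ then contains $\fa'$, both algebras $d\rho_i(\fn)$, and their images under the Cartan involution. These generate an algebra containing $\mathfrak{so}(E_1\oplus\RR w_i)$ for $i=1,2$.

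If $Y_0$ had bounded image in $\Lambda\bs Y$, the group generated by the two groups $\SO(E_1\oplus\RR w_i)^\circ$ would have a bounded orbit through the base point. By Ratner's theorem, the closure of this orbit is a compact orbit of a closed subgroup. That subgroup contains $H_1$ and $H_2$, since $\Lambda\SO(E_1\oplus\RR w_i)^\circ$ is dense in $\Lambda H_i$. So it is $G'$, contradicting the non-uniformity of $\Lambda$.
\end{proof}

\end{document}
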